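\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Examples}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\MZV}{\mathcal Z}

\begin{document}
\title{On the motives and periods of Feynman graphs of tree-width three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown showed that graphs of vertex width at most three have mixed Tate motives, and that their periods are multiple zeta values. We prove that the motive of a primitive divergent graph in $\phi^4$ theory is mixed Tate as soon as its \emph{tree-width} is at most three. We also treat a minor-closed class which contains Brown's graphs, all Halin graphs, and all graphs which become series-parallel when one vertex is removed. Their motives are mixed Tate and unramified outside $2$, and their periods, to all orders in $\varepsilon$, are cyclotomic multiple zeta values whose level is a power of $2$. Every non-trivial Dirichlet character of $2$-power conductor occurs in these motives. For general graphs, tree-width three is not enough: we find an elliptic curve.
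\end{abstract}
\maketitle

\subsection{Background}
The graph polynomial of a connected graph $G$ is $\Psi_G=\sum_T\prod_{e\notin T}\alpha_e$, where $T$ runs over the spanning trees. Set one of the $\alpha_e$ equal to $1$, and let $\sigma$ be the positive orthant in the others. As in \cite[\S3.2]{Br}, the \emph{logarithmic periods} of $G$ are the Taylor coefficients at $\varepsilon=0$ of the absolutely convergent integrals
\begin{equation}\label{J}
J(\varepsilon)=\int_\sigma u^{\varepsilon}\omega\ ,\qquad \omega=\frac{g(\alpha)\,d\alpha}{\Psi_G^{\,l}}\ ,\qquad u=\Psi_G^{n_0}\prod_e\alpha_e^{n_e}\ ,
\end{equation}
with $g\in\Q[\alpha]$ and $l,n_0,n_e\in\Z$. They include the residue $\int_\sigma d\alpha/\Psi_G^2$ of a primitive divergent graph, which is a period of the graph motive $M_G$ of Bloch, Esnault and Kreimer \cite{BEK}.

Graph hypersurfaces can be arbitrarily complicated \cite{BB}, so one looks for combinatorial conditions which make $M_G$ mixed Tate. The basic one is due to Brown \cite{Br}. A graph has \emph{vertex width} at most $3$ if its edges can be ordered so that each initial segment shares at most three vertices with the remaining edges. For such graphs $M_G$ is mixed Tate and the logarithmic periods are multiple zeta values. This fails for an eight-loop $\phi^4$ graph of vertex width $4$, whose motive is not Tate \cite{BS,BD}.

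Panzer \cite{Pa} gave a new proof of Brown's theorem by a recursion on graphs with three marked vertices, and extended it to external momenta and to ladder boxes. Schnetz's constructible graphs \cite{S2,BoS} form another infinite family, defined for particular values of the exponents and the dimension. The condition on vertex width is restrictive: for $3$-connected graphs it excludes as minors $K_5$, $K_{3,3}$, the cube, the octahedron, and the graph $H$ obtained from the cube by one star-triangle move \cite{BCDY}. The natural way to relax it is to let the cuts of size three be arranged along a tree instead of a line. That is the subject of this paper.

\subsection{Overview}
We work in position space and make no use of linear reducibility. Let $V$ be a split quadratic space of large even dimension, and let $Z_G$ be the variety of ways to place the vertices of $G$ in $V$ so that every edge has length zero. The motive of the complement of the graph hypersurface is controlled by that of $Z_G$. A subgraph attached along three vertices contributes a motive over the space of triangles in $V$. The shape of a triangle is a pair of points $(z,w)$ of $\Pro^1$, the variables $z,\bar z$ of graphical functions \cite{S2}.

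We show that these motives are built from the graphs of a finite group of automorphisms of a cover of $\Pro^1$. In Brown's case the group is trivial. Branching of the tree introduces a convolution, which is the geometric form of the Gegenbauer technique \cite{CKT,S2}, and the group becomes dihedral. The smallest dihedral groups fit together inside the octahedral group, and this suffices for $\phi^4$ theory. One step further, a curve of genus one appears.

\subsection{Plan of the paper}
In \S1 we define \emph{networks}. These are the graphs with three terminals obtained from triangles by adding legs, by parallel and cascade connections, and by relabelling the terminals. The \emph{depth} counts nested cascades, and a network is \emph{grounded} if no relabelling is used. Taking minors gives three kinds of classes of graphs, and we attach a ring to each.
\begin{center}\smallskip
\begin{tabular}{c|l|l}
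class & minors of & ring\\ \hline
$\GG_d$ & grounded networks of depth $\le d$ & $\Z[\mu_N,1/N]$, \ $N=4^d$\\
$\TT$ & four networks of depth $0$ on the faces of $K_4$ & $\Z[1/2]$\\
$\NN$ & arbitrary networks of depth $\le 1$ & $\Z[\mu_{24},1/6]$
\end{tabular}\smallskip
\end{center}
The class $\GG_0$ contains all graphs of vertex width $\le3$. The union of the $\GG_d$ also contains all Halin graphs, and every graph with a vertex whose removal leaves no $K_4$ minor. The vertex width is unbounded on both families.

In \S2 we compare $M_G$ with $Z_G$, and in \S3 we study the operations on networks. The outcome, in \S4, is the following pair of theorems.

\begin{thm}\label{T1}
If $G$ lies in $\GG_d$, $\TT$ or $\NN$, then $M_G$ is a mixed Tate motive over the corresponding ring.
\end{thm}

\begin{thm}\label{T2}
Let $G$ be a connected simple graph of tree-width $\le3$ with at most four vertices of degree $\le 3$. Then $M_G$ is mixed Tate over $\Z[\mu_{24},1/6]$. In particular this holds for every primitive divergent graph in $\phi^4$ theory of tree-width $\le3$.
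\end{thm}

The eight-loop graph above shows that $3$ cannot be replaced by $4$. The first theorem covers $K_{3,4}\in\GG_0$, whose motive was expected to be mixed Tate in \cite[\S12.3]{Br}.

In \S5 we pass to periods. Let $\MZV_N$ be the $\Q(\mu_N)$-algebra spanned by the convergent sums $\sum_{0<k_1<\dots<k_r}\prod_i\xi_i^{k_i}k_i^{-s_i}$ with $\xi_i\in\mu_N$ and integers $s_i\ge1$. Thus $\MZV_1$ is the ring of multiple zeta values.

\begin{thm}\label{T3}
The logarithmic periods of a graph in $\GG_d$ lie in $\MZV_{4^d}$, and those of a graph in $\TT$ lie in $\MZV_2$.
\end{thm}

The case $d=0$ recovers Brown's theorem. In \S6 we show that the roots of unity in Theorem \ref{T1} are necessary, and that the hypothesis on degrees in Theorem \ref{T2} cannot be dropped.

\begin{thm}\label{T4}
Each of the following occurs, up to Tate twist, as a subquotient of the $\ell$-adic realization of $M_G$ for a graph $G$ of the stated kind.
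\begin{enumerate}
\item Any non-trivial Dirichlet character of $2$-power conductor, for a graph with a vertex whose removal leaves no $K_4$ minor.
\item The $H^1$ of the elliptic curve $y^2=x(x-4)(1-4x)$, for a subgraph of a network of depth $2$. Such a graph has tree-width $\le3$.
\end{enumerate}
\end{thm}

\subsection{Outlook}
Some questions remain. For $G$ in $\NN$ we show that the logarithmic periods are periods of mixed Tate motives over $\Z[\mu_{24},1/6]$, but we do not express them by polylogarithms. We do not claim that the level $4^d$ is optimal for each $d$. Theorem \ref{T4} concerns motives and proves nothing about the transcendence of the integrals. Its proof also does not single out the graphs, and it would be interesting to know the smallest ones.

\section{Preliminaries on networks}

\subsection{Operations}
Consider graphs with three distinct vertices labelled $0,1,2$, the \emph{terminals}. Terminal $0$ is the \emph{ground}. We use four operations.
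\begin{itemize}
\item[(P)] \emph{Parallel.} Glue $X$ and $X'$ along equally labelled terminals.
\item[(L)] \emph{Leg.} Attach a new edge at a terminal and move the label to its free end.
\item[(C)] \emph{Cascade.} Identify the grounds of $X$ and $X'$. Identify terminal $2$ of $X$ with terminal $1$ of $X'$, and leave this vertex unlabelled.
\item[(R)] \emph{Relabelling.} Permute the labels.
\end{itemize}

\begin{defn}
A \emph{network} is built from triangles by these operations. It is \emph{grounded} if (R) is not used. A triangle has \emph{depth} $0$. The operations (L) and (R) preserve the depth, (P) takes the maximum of the two depths, and (C) takes the maximum plus one.

A connected graph lies in $\GG_d$ (resp.\ $\NN$) if its underlying simple graph is a minor of a grounded network of depth $\le d$ (resp.\ of a network of depth $\le1$). It lies in $\TT$ if its underlying simple graph is a minor of a graph obtained by gluing a network of depth $0$, along its terminals, to each face of $K_4$.
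\end{defn}

By induction, a network has a tree decomposition of width $\le3$ with all terminals in one bag. In depth $0$ the operation (R) is redundant. Adding a leg to a triangle and then a parallel triangle gives $K_4$, with a face as its terminals. It follows easily that $K_{3,n}\in\GG_0$, that $H\in\GG_1$, and that the cube lies in $\TT$.

\subsection{Some families of graphs}
A Halin graph is a plane tree together with a cycle through its leaves, taken in their cyclic order.

\begin{lem}\label{graphs}
Let $G$ be connected.
\begin{enumerate}
\item If $G$ has vertex width $\le3$, or more generally path-width $\le 3$, then $G\in\GG_0$.
\item If $G$ is a Halin graph, or if $G\setminus v$ has no $K_4$ minor for some vertex $v$, then $G\in\GG_d$ for some $d$.
\item If $G$ is as in Theorem \ref{T2}, then $G\in\TT\cup\NN$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $G$ has at least five vertices.

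(1) Order the edges, and let $V_i$ be the set of vertices shared by $e_1,\dots,e_i$ and the later edges. The sets $V_{i-1}\cup\{\text{ends of }e_i\}$ form a path decomposition. If all $|V_i|\le3$, such a set can have five elements only when $e_i$ is a connected component, which is excluded. So the path-width is $\le3$.

Now take a path decomposition with bags of size four in which consecutive bags share three vertices, and add all edges within bags. Use the shared triples as successive terminals. If the triples on the two sides of a bag agree, we pass the bag by a parallel connection with $K_4$. Otherwise we add a leg and then a parallel triangle.

(2) A simple graph without $K_4$ minor is a subgraph of a two-terminal series-parallel graph. The cone over the latter, with its apex as ground, is built from triangles by (P) and (C).

For a Halin graph, root the tree. Give the subgraph spanned by a vertex and its descendants this vertex as ground, and its first and last leaves as terminals $1,2$. By induction it is a minor of a grounded network, where terminals are allowed to merge. Indeed the tree edges are legs at the ground, the cycle edges between siblings are legs at terminal $2$, and siblings are joined in cascade. The last edge of the cycle is added by (P).

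(3) The graph $G$ is a spanning subgraph of a $3$-tree. Form the tree whose nodes are the tetrahedra of this $3$-tree and the triangles lying in at least two of them, joined by incidence. Each leaf is a tetrahedron with a vertex lying in no other tetrahedron. That vertex has degree $\le3$, so there are at most four leaves.

Cut the tree at a triangle, and build each branch towards this triangle. A triangle node is a parallel connection. Up to (R) and parallel triangles, a tetrahedron of valency $\le2$ is a leg, and one of valency $3$ is a cascade. If some tetrahedron has valency $4$, its branches are paths and $G\in\TT$. Otherwise at most two tetrahedra have valency $3$. Cutting at a triangle, chosen between them if there are two, shows that $G\in\NN$.
\end{proof}

\section{The graph hypersurface and light cones}

\subsection{Conventions}
Let $S$ be the spectrum of a ring $\Z[\mu_N,1/N]$. For an $S$-scheme $X$ of finite type we work with constructible motives over $X$ with rational coefficients \cite{CD}. For $f:Z\to X$ we write $[Z]=f_!\Q$, or $\Q_Z$ if $Z$ is a subscheme, and we speak of $f_!$ as \emph{integration}. The category \emph{generated} by some objects is their closure under shifts, cones, direct summands and Tate twists. An object is \emph{Tate over $X$} if it lies in the category generated by $\Q_X$, and $Z$ is Tate over $X$ if $[Z]$ is. The default base is $S$. The cohomology objects of a Tate object over $S$ are mixed Tate motives over $S$ in the sense of \cite{DG}; see \cite{Le,Sc}.

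We use base change, the projection formula and localization without comment, together with two standard facts. First, affine bundles, projective bundles, $\Gm$-torsors, and complements of disjoint sections in $\Pro^1$-bundles are Tate over their bases. Second, if $f$ is finite, flat and surjective, then $K$ is a summand of $f_!f^*K$.

\subsection{Quadrics}
Let $V=\A^m\times\A^m$, $m\ge3$, with the quadratic form $x^2=a\cdot b$ for $x=(a,b)$. Its polar form is $\langle x,y\rangle=(x+y)^2-x^2-y^2$. The \emph{Gram form} of $x_1,\dots,x_k$ is $\xi\mapsto(\sum\xi_ix_i)^2$. Over an algebraically closed field, the rank of a quadratic form is the least number of variables in which it can be written. Call a form over a smooth $S$-scheme \emph{split} if it has constant rank and, in case the rank is even, its non-degenerate quotient is generically hyperbolic.

\begin{lem}\label{quadric}
Let $X$ be smooth over $S$, and let $x_1,\dots,x_k:X\to V$ be everywhere independent, with $k\le2$. Let $\Gamma$ be a form in $k+1$ variables over $X$ which extends their Gram form $\Gamma_0$. If $\Gamma$ and $\Gamma_0$ are split, then the scheme of those $y\in V$ for which $(x_1,\dots,x_k,y)$ has Gram form $\Gamma$ is Tate over $X$.
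\end{lem}

\begin{proof}
Let $W$ be the span of the $x_i$, and write $\Gamma(w,t)=w^2+t\,c(w)+t^2c_0$. Our scheme is the projective quadric $y^2=c_0t^2$ in
\[
\{(y,t):\langle y,w\rangle=t\,c(w)\ \text{for all }w\in W\},
\]
minus the quadric in $\Pro(W^\perp)$. Let $\mathbb H$ be a hyperbolic plane. The map $(w,t)\mapsto(w,t,c(w)+tc_0)$ embeds $\Gamma$ in $V\oplus\mathbb H$, and its orthogonal complement is the space just displayed, with the form $y^2-c_0t^2$. A subspace of a hyperbolic space and its orthogonal complement have the same radical, and in even rank their non-degenerate quotients have opposite Witt classes. Hence both quadrics are split, of rank $\ge2$.

It remains to see that such a quadric $Z$ is Tate over $X$. In odd rank, the powers of the hyperplane class define a morphism $\bigoplus\Q(-i)[-2i]\to[Z]$. It is an isomorphism at all geometric points, and so is an isomorphism. In even rank the radical is a subbundle, and projection from it reduces us to smooth $Z$. The discriminant cover is \'etale and generically trivial, hence trivial. Choose one of the two families of maximal linear subspaces. Cut its universal subspace by the top power of the Pl\"ucker class, and push forward to $Z$. On each geometric fibre this gives a positive multiple of the class of a member of the family. Adding this class to the powers of the hyperplane class, we conclude as before.
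\end{proof}

\subsection{Null configurations}
Let $G$ be connected, with $v+1$ vertices. Let $Z_G\subset V^v$ be the scheme of maps $p$ from the vertices to $V$, modulo translation, such that $(p_i-p_j)^2=0$ for every edge $ij$. It depends only on the underlying simple graph. Let $L(\beta)$ be the reduced Laplacian with edge weights $\beta$, and put
\[
Y_G=\{\beta\in\A^{E_G}:\det L(\beta)\ne0\}.
\]
Quadrics and graph polynomials are compared in a similar way in \cite{BEK}, and for point counts in \cite{BB,S1}.

\begin{prop}\label{ZY}
If $Z_G$ is Tate for all $m\geq3$, then $Y_G$ is Tate.
\end{prop}

\begin{proof}
In coordinates $a_k,b_k\in\A^v$ on $V^v$, consider the hypersurface
\[
\sum_{e=ij}\beta_e(p_i-p_j)^2=\sum_{k=1}^m{}^tb_k\,L(\beta)\,a_k=1 .
\]
Solving for $\beta$ shows that it is an affine bundle over $V^v\setminus Z_G$. Solving for $b$ shows that it is an affine bundle over the complement of
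\[
I_m=\{(\beta,a_1,\dots,a_m):L(\beta)a_k=0\text{ for all }k\}
\]
in affine space. Hence $I_m$ is Tate.

Let $D=\{\det L=0\}$, and let $I'_m$ be the part of $I_m$ over $D$. There are triangles $[Y_G]\to[I_m]\to[I'_m]\to[Y_G][1]$, compatible with restriction to the closed subschemes $I_{m-1}=\{a_m=0\}$. Filter $D$ by closed subsets, with $r$ strata, so that $\ker L$ is a trivial bundle of positive rank on each stratum. The restriction $[\A^1]\to[\{0\}]$ is zero. So $[I'_m]\to[I'_{m-1}]$, viewed as a morphism over $D$, vanishes on each stratum. By localization, a composite of $r$ such morphisms is zero. For $m\ge r$ the map $[I'_m]\to[Y_G][1]$ factors through such a composite. Therefore $[Y_G]$ is a summand of $[I_m]$.
\end{proof}

\subsection{The graph motive}
Let $U_G$ be the complement of $\Psi_G=0$ in the torus $\Gm^{E_G}/\Gm$, of dimension $n$. Let $P$ be a smooth projective toric compactification of this torus, and remove from it the closure of the hypersurface to obtain $P^\circ$. With $j:U_G\to P^\circ$ the inclusion, set
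\[
M_G=H^n(P^\circ,j_!\Q).
\]
The blow-ups used in \cite{BEK} and in \cite[\S4]{Br} are of this form. Our results hold for every choice of $P$.

\begin{prop}\label{YM}
Suppose that $Y_\gamma$ is Tate for all connected minors $\gamma$ of $G$. Then $f_*j_!\Q$ is Tate, where $f:P^\circ\to S$. In particular $M_G$ is mixed Tate over $S$.
\end{prop}

\begin{proof}
Put $\alpha_e=1/\beta_e$. By the matrix-tree theorem, the coordinate strata of $Y_\gamma$ are the $U_{\gamma'}\times\Gm$, for $\gamma'$ a connected spanning subgraph of $\gamma$. By induction on the number of edges, every $U_\gamma$ is Tate.

If a torus orbit $O\subset P$ meets $P^\circ$, then $O\setminus P^\circ$ is defined by an initial form of $\Psi_G$. By the greedy description of the spanning trees of maximal weight, this form is a product $\prod\Psi_{\gamma_i}$, for connected minors $\gamma_i$ whose edge sets partition $E_G$. So $O\cap P^\circ$ and $\prod U_{\gamma_i}$ become isomorphic after multiplication by tori, and $O\cap P^\circ$ is Tate. The intersections of $P^\circ$ with orbit closures are then smooth and Tate, so by duality their direct images $f_*\Q$ are Tate. Their constant sheaves resolve $j_!\Q$.
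\end{proof}

\section{Motives attached to three points}

\subsection{Frames}
\begin{defn}
A \emph{frame} over $S$ consists of a finite group $\Delta$ acting on a projective line $\widetilde\Pro$, the quotient map $\rho:\widetilde\Pro\to\Pro^1$ by a normal subgroup, and a finite $\Delta$-stable set $\Sigma$ of disjoint sections of $\widetilde\Pro$. We require that $\Sigma$ contain the preimages of $0,1,\infty$, and that $\Delta$ act freely outside $\Sigma$.

Let $\K(\Pro^1)$ be generated by the $\rho_!\Q_W$, where $W$ is $\widetilde\Pro$ or a member of $\Sigma$. Let $\K(\Pro^1\times\Pro^1)$ be generated by the $(\rho\times\rho)_!\Q_W$, where $W$ is a product of two such schemes or the graph of an element of $\Delta$. Let $\K(S)$ consist of the Tate objects.
\end{defn}

\begin{lem}\label{frame}
These categories are stable under tensor products, under exchange of the two factors, and under pull-back and integration along the projections, the diagonal and the sections $0,1,\infty$.
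\end{lem}

\begin{proof}
The intersection of two of the schemes $W$ is a disjoint union of such schemes. A projection maps each $W$ onto another, isomorphically or with fibre $\widetilde\Pro$. So the categories generated by the $\Q_W$ have the stated properties. Since $\widetilde\Pro\times_{\Pro^1}\widetilde\Pro$ is a union of graphs, they are also stable under $\rho^*\rho_!$ in each factor. As $\rho$ is finite and flat, an object lies in $\K$ if and only if its pull-back lies in the category generated by the $\Q_W$. The lemma follows.
\end{proof}

\begin{ex}\label{frames}
(1) Over $\Z$, take $\Delta$ trivial and $\Sigma=\{0,1,\infty\}$. This defines $\K_1$.

(2) Let $N\ge2$ be a power of $2$. Over $\Z[\mu_{N^2},1/2]$, take
\[
\rho(a)=a^N,\qquad \Sigma=\{0,\infty\}\cup\mu_{N^2},\qquad \Delta=\{a\mapsto\xi a^{\pm1}:\xi\in\mu_{N^2/2}\}.
\]
This defines $\K_N$.

(3) Over $\Z[\mu_{24},1/6]$, let $\widetilde\Pro$ be the conic $a^2+b^2+c^2=0$. Let $\Delta$ be the octahedral group of signed permutations modulo $\pm1$, and let $\rho=-a^2/c^2$. Let $\Sigma$ be the preimage of $\{0,1,\infty,-1,2,\frac12,e^{\pm i\pi/3}\}$, which consists of $26$ disjoint sections. This defines $\K_{\rm oct}$.

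After extension of the base, $\K_N\subset\K_{2N}$ for $N\geq 1$, and $\K_2\subset\K_{\rm oct}$. Indeed each $W$ for the smaller frame has a finite flat cover by a $W$ for the larger one. The six M\"obius maps permuting $0,1,\infty$ preserve $\K_1$ and $\K_{\rm oct}$, and $s\mapsto1/s$ preserves $\K_N$.
\end{ex}

\subsection{Triangles}
Put the ground at the origin of $V$, and the other terminals at $x$ and $y$. Consider the binary form
\[
\varphi(s)=(x-sy)^2=A-Bs+Cs^2,\qquad s\in\Pro^1 .
\]
Its values $A$, $A-B+C$, $C$ at $s=0,1,\infty$ are the three squared distances. We divide $V^2$ into five \emph{types}, and attach \emph{moduli} to each.
\begin{center}\smallskip
\begin{tabular}{c|l|l}
I & $x,y$ independent, $\varphi\ne0$ & the roots $(z,w)\in\Pro^1\times\Pro^1$ of $\varphi$\\
II & $x,y$ independent, $\varphi=0$ & none\\
III & $x=ty$, $\varphi\ne0$ & $t\in\Pro^1$\\
IV & $x=ty$, $(x,y)\ne0$, $\varphi=0$ & $t\in\Pro^1$\\
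V & $x=y=0$ & none
\end{tabular}\smallskip
\end{center}
In type I we always pass to the double cover on which the roots are ordered. In type III both roots equal $t$. Each type is smooth over its space of moduli.

\begin{defn}
Given a frame, $\K(V^2)$ consists of the objects whose pull-back to each type lies in the category generated by pull-backs of objects of $\K$ on its space of moduli. Let $\K(V)$ be generated by $\Q_V$, $\Q_{\{x^2=0\}}$ and $\Q_{\{0\}}$.
\end{defn}

The category $\K(V^2)$ is stable under tensor products. A permutation of the terminals acts on the moduli by a M\"obius map permuting $0,1,\infty$. It therefore carries $\K(V^2)$ to the corresponding category for another frame.

\begin{lem}\label{gens}
The category $\K(V^2)$ is generated by the following objects.
\begin{enumerate}
\item[(a)] Pull-backs from the space of binary forms, either of $\Q_{\{0\}}$, or of the direct image of $\F(z,w)$ from the space of non-zero forms with ordered roots. Here $\F\in\K(\Pro^1\times\Pro^1)$.
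\item[(b)] Direct images of $\F(t)$ from $\{(x,y,t):x=ty\}$, or from its subscheme $\varphi=0$. Here $\F\in\K(\Pro^1)$.
\item[(c)] The object $\Q_{\{0\}}$.
\end{enumerate}
\end{lem}

\begin{proof}
They lie in $\K(V^2)$ by Lemma \ref{frame}. On each type, their restrictions generate all the objects allowed by the definition; in type I this uses that the double cover is finite and flat. For each type we can use generators supported on its closure. We conclude by localization, taking the types in the order V, IV, III, II, I.
\end{proof}

\begin{lem}\label{marginal}
Let $\pi:V^2\to V$ be one of the maps $x$, $y$, $x-y$. Then $\pi^*\K(V)\subset\K(V^2)$ and $\pi_!\K(V^2)\subset\K(V)$. The integral over $V^2$ of an object of $\K(V^2)$ is Tate.
\end{lem}

\begin{proof}
After changing the frame we may take $\pi=y$. The first claim is clear. Objects of $\K(V)$ have Tate integrals, by Lemma \ref{quadric} with $k=0$. So the third claim follows from the second, and the second holds over $y=0$.

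Let $y\ne0$, with $C=y^2$ zero or invertible. For a generator (b), integration over $x$ is integration of $\F$ over $t\neq\infty$, and the result is Tate. For (a), apply Lemma \ref{quadric} with $k=1$ on the loci where $\varphi$ is zero, has a double root, or has distinct roots. It allows us to integrate over $(A,B)$ instead of $x$. If $C$ is invertible, this means integrating over $(z,w)\in\A^2$. If $C=0$, the non-zero forms make up a $\Gm$-torsor over $\{z=\infty\}\cup\{w=\infty\}$. In both cases Lemma \ref{frame} gives a Tate object.
\end{proof}

\subsection{Adding a leg}
\begin{prop}\label{leg}
For every frame, $\K(V^2)$ is stable under integration of one terminal over the light cone of a new terminal which replaces it.
\end{prop}

\begin{proof}
After changing the frame we may assume that the terminal is the ground. We must then integrate $K(x-p,y-p)$ over $p^2=0$. The binary form of $(x-p,y-p)$ is
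\[
\varphi-(1-s)\lambda,\qquad\text{where }\lambda(s)=\langle p,x-sy\rangle .
\]

Let $K$ be a generator (a). Suppose that $x,y$ are independent. The Gram form of $(x,y,p)$ is $\varphi+\tau\lambda$, where $\tau$ is the third variable. It has rank $3$ if $\lambda\neq0$ does not divide $\varphi$. It is a product of two independent linear forms if $\lambda\ne0$ divides $\varphi$, and it equals $\varphi$ if $\lambda=0$. Suppose instead that $x=ty$. Then $\lambda$ runs over the linear forms vanishing at $t$, and we only have to distinguish $\lambda=0$ from $\lambda\ne0$. In type V we have $\lambda=0$.

By Lemma \ref{quadric}, it therefore suffices to integrate over $\lambda$ in the origin, in the whole plane, or in the line of forms vanishing at one of the moduli. The origin gives back $K$. The plane gives the integral over all binary forms with the value $\varphi(1)$ at $1$. This is Tate where $\varphi(1)$ is invertible and where it is zero, as in Lemma \ref{marginal}.

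For the line, call the modulus $z$, and let $\lambda_z$ be a linear form with root $z$. We integrate over the forms $\varphi+c\,(1-s)\lambda_z$, $c\in\A^1$. Suppose that $\varphi\ne0$ and that its second root is not $1$. Then taking the second root identifies this line with $\Pro^1\setminus\{1\}$. So we integrate $\F$ over one variable and evaluate the other at $z$. In the remaining cases the line consists of the multiples of $(1-s)\lambda_z$, and the result is built from $\F(z,1)$, $\F(1,z)$ and Tate objects. Lemma \ref{frame} applies each time.

Let $K$ be a generator (b), with $\F$ supported on $t\ne1$. Then $(1-t)p=x-ty$, and $p^2=0$ becomes $\varphi(t)=0$. The optional vanishing condition becomes $\varphi(1)=0$. So we integrate $\F$ over the zeros of $\varphi$, which gives an object of $\K(V^2)$. If $\F$ is supported at $1$, then $K$ is built from products of $\Q_{\{x=y\}}$ with generators (a), and the first factor does not involve $p$. Finally, (c) gives $\Q_{\{x=y,\ x^2=0\}}$.
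\end{proof}

\subsection{Cascades}
We write $*$ for multiplicative convolution on a torus, and put $\nu(z,w)=zw$. We use the notation $\K_N$ also for the restrictions of our categories to $\Gm$ and $\Gm^2$.

\begin{lem}\label{torus}
The category $\K_N(\Gm)$ is stable under convolution. If $\F,\F'\in\K_N(\Gm^2)$, then $\F*\F'$ and $\nu^*\nu_!(\F*\F')$ lie in $\K_{2N}(\Gm^2)$.
\end{lem}

\begin{proof}
Since $\rho$ is a homomorphism, we can work with the $\Q_W$, and the first claim is clear. In $\Gm^2$, each $W$ is a translate of a subtorus by a point with coordinates in $\mu_{N^2}$. The subtorus has dimension $0$ or $2$, or has direction $(1,0)$, $(0,1)$ or $(1,\pm1)$. Any two of these four vectors have determinant $\pm1$ or $\pm2$, and $\nu$ has degree $0$, $1$ or $2$ along each.

Hence the image of $W\times W'\to\Gm^2$ is a translate of the same kind, and so is the preimage of its image under $\nu$. The fibres of this map, and of its composite with $\nu$, have at most two components. Both results are therefore built from direct images, under the squaring map, of translates of the same subtori by points with coordinates in $\mu_{2N^2}$. These translates are among the $W$ of the frame $\K_{2N}$.
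\end{proof}

\begin{prop}\label{cascade}
If $K,K'\in\K_N(V^2)$, then the integral of $K(x,y)\otimes K'(y,v)$ over $y$ lies in $\K_{2N}(V^2)$.
\end{prop}

\begin{proof}
Let $K$ be a generator (b), with $\F$ supported on $\Gm$. We obtain the integral of $\F(t)\otimes K'(x/t,v)$ over $t$, possibly restricted to $x^2=0$. Scaling $x$ preserves the types and scales the moduli. So on each torus orbit in the space of moduli we have a convolution, and Lemma \ref{torus} applies. The other generators (b), and (c), are external products of objects of $\K(V)$, and Lemma \ref{marginal} applies. The same arguments hold for $K'$.

It remains to treat two generators (a), given by $\F$ and $\F'$ or supported on the zero form. Write
\[
\varphi_1=A-Bs+Cs^2,\qquad \varphi_2=C-Es+Fs^2,\qquad \varphi=A-Hs+Fs^2
\]
for the forms of $(x,y)$, $(y,v)$, $(x,v)$, with ordered roots $(z_1,w_1)$, $(z_2,w_2)$, $(z,w)$. The Gram form of $(x,y,v)$ is degenerate exactly when
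\begin{equation}\label{delta}
\delta=4ACF+BEH-AE^2-FB^2-CH^2
\end{equation}
vanishes. In that case it has rank $2$ if and only if one of the binary forms has distinct roots, and its non-degenerate quotient is then hyperbolic.

Fix the type of $(x,v)$. Define a closed set $\Theta$ by $\delta=0$ in types I and II, by $B=tE$ in types III and IV, and by $B=E=0$ in type V. In the last three types, no $y$ exists outside $\Theta$. In type III, $\Theta$ is again given by $\delta=0$, since $\delta=-F(B-tE)^2$ for $t\neq\infty$, and symmetrically for $t=\infty$.

Stratify by the components of $\Theta$, and by the vanishing of $A$, $C$, $F$ and the three discriminants. The descriptions below show that the strata are smooth. On each of them Lemma \ref{quadric} allows us to integrate over $(B,C,E)$ instead of $y$. There are two cases.

\emph{Case $ACF\ne0$.} The variables are $z_1,w_1,z_2,w_2\in\Gm$, subject to $z_1w_1z_2w_2=zw$. We have
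\[
\delta=-C\,\big(H-F(z_1z_2+w_1w_2)\big)\big(H-F(z_1w_2+w_1z_2)\big).
\]
So $\Theta$ is the union of the locus $(z,w)=(z_1z_2,w_1w_2)$ and of those obtained from it by exchanging $z_i$ with $w_i$. The integral over the whole space is $\nu^*\nu_!(\F*\F')$. The integral over a component of $\Theta$ is $\F*\F'$, up to these exchanges. The other closed strata, including the intersections of components, are cut out by some of the equations $z_1=w_1$, $z_2=w_2$, $z=w$. These only restrict $\F$, $\F'$ or the result to the diagonal. Lemmas \ref{frame} and \ref{torus} settle this case.

\emph{Case $ACF=0$.} At most one of the three forms has both roots in $\Gm$. Each of the others has at most one root in $\Gm$, which is a ratio of two coefficients. We call it $\tau_1$, $\tau_2$ or $\tau$, respectively. Up to exchanging $x$ and $v$, the possibilities are as follows.
\begin{center}\smallskip
\begin{tabular}{c|c|c|l}
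zero & variables & $\delta$ & equation $\delta=0$\\ \hline
$A$ & $\tau_1,z_2,w_2$ & $-F(B-z_2H)(B-w_2H)$ & $\tau=\tau_1w_2$ or $\tau=\tau_1z_2$\\
$C$ & $\tau_1,\tau_2$ & $-F(B-zE)(B-wE)$ & $w=\tau_1\tau_2$ or $z=\tau_1\tau_2$\\
$A,C$ & $B,\tau_2$ & $B(EH-FB)$ & $B=H\tau_2$\\
$A,F$ & $C,\tau_1,\tau_2$ & $H(BE-CH)$ & $C=H\tau_2/\tau_1$\\
$A,C,F$ & $B,E$ & $BEH$ & no solution
\end{tabular}\smallskip
\end{center}
The table assumes that each form with a vanishing outer coefficient has a non-zero middle coefficient. Otherwise some variables may disappear, and $\delta$ is identically zero or invertible. In type IV, the equation $B=tE$ reads $t=\tau_1\tau_2$ in the fourth row and determines $B$ in the fifth. It holds identically or nowhere if $BE=0$ or $t\in\{0,\infty\}$. In type V, $\Theta$ is a union of strata.

Thus a non-trivial equation does one of two things. It may eliminate a variable on which $\F$ and $\F'$ do not depend. Or it expresses a modulus of $(x,v)$ as a root of $\varphi_1$ times a root of $\varphi_2$. Two components meet only along $z_2=w_2$ or $z=w$. So every integral is obtained from the operations of Lemma \ref{frame} and convolution on $\Gm$.
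\end{proof}

\section{Mixed Tate cohomology}

\subsection{The tetrahedron}
\begin{prop}\label{tetra}
Let $p_0=0$ and $(p_1,p_2,p_3)\in V^3$. Attach an object of $\K_1(V^2)$ to each of the four triples of points. The integral of their tensor product over $V^3$ is Tate over $\Z[1/2]$.
\end{prop}

\begin{proof}
\emph{Step 1.} We first integrate over the locus where $p_0,p_1,p_2$ are collinear. Where two of them coincide, we have a product of objects of $\K_1(V^2)$, and Lemma \ref{marginal} applies. Otherwise let $\ell$ be the projective line through them. The three faces containing $p_3$ have the same type. Take $p_3$ as their ground and view their moduli as points of $\ell$. They then have the same moduli, namely the points where $\ell$ meets the light cone of $p_3$, or $p_3$ itself if it lies on $\ell$.

The integrand is Tate on the strata defined by coincidences among these moduli, $p_0$, $p_1$, $p_2$ and the point at infinity of $\ell$. Integration over $p_1\in\ell$ therefore gives an object of $\K_1(V^2)$, and Lemma \ref{marginal} applies again.

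\emph{Step 2.} By Step 1 and symmetry, we may assume that all four objects are generators (a), and that $p_1,p_2$ are independent. The integrand then depends only on the Gram form $\Gamma$ of $(p_1,p_2,p_3)$. Regard $\Gamma$ as a conic in $\Pro^2$. The faces define four lines $\ell_i$ in general position, and the edges define their six intersection points, which we call corners. The roots of the $i$-th binary form are the points where the conic meets $\ell_i$.

Consider a smooth family of conics of constant rank. Suppose that their intersection points with the $\ell_i$ are labelled, as are their components in rank $2$, and that all incidences with the lines and corners are constant. On such a family the integrand is Tate. So is the scheme of triples with the given Gram form, by Lemma \ref{quadric} applied to $p_1,p_2,p_3$ in turn. (The excluded multiples of $p_1$ in the second step form the empty set, a point or a line.) It suffices to show that the space of conics has a stratification, after finite flat covers, by such families which are Tate.

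\emph{Step 3: rank $\le2$.} The zero form is a point. Double lines are stratified by the arrangement of six lines dual to the corners. In rank $2$, order the two lines and consider their common point $o$. Stratify the plane of $o$ by the seven lines joining two corners. This arrangement has constant incidences over $\Z[1/2]$. Over each stratum, the lines from $o$ to the corners give disjoint sections of the pencil at $o$, and we choose two distinct members of the pencil. All the resulting strata are Tate.

\emph{Step 4: rank $3$.} Label the points $a_i,b_i$ where the conic meets $\ell_i$, and fix the pattern of coincidences among them. This pattern determines all incidences. Let $W$ be the corresponding family, which we assume non-empty. At least three of the eight points are distinct, so the space of such conics with a parametrization is $W\times\mathrm{PGL}_2$.

Let $W'\subset(\Pro^1)^8$ be the Tate stratum with the given pattern. Any two quadruples of lines in general position differ by a unique projective transformation. So $W\times\mathrm{PGL}_2$ is the open part of $W'$ where no three of the divisors $a_i+b_i\in\mathrm{Sym}^2\Pro^1=\Pro^2$ are collinear. It follows that on all of $W'$ the four divisors are distinct, and no three have a common point.

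For a set $I$ of three or four indices, let $W'_I\subset W'$ be the locus where the divisors indexed by $I$ are collinear. These loci are stable under intersection. On $W'_I$ the divisors span a pencil without base point, so there is a unique involution $\iota$ with $b_i=\iota a_i$ for $i\in I$. Pass to the double cover which orders the fixed points of $\iota$. Stratify it by all coincidences among the fixed points, the eight points, and their images under $\iota$. Choose first the fixed points, and then the other points one by one. This exhibits each stratum as a tower of complements of disjoint sections in $\Pro^1$. So $W'_I$ is Tate. Hence $W\times\mathrm{PGL}_2$ is Tate, and so is $W$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
Place the vertices of a network in $V$, with the ground at $0$. On each edge impose one of three conditions: it has length zero, it is unconstrained, or its ends coincide. These correspond to keeping, deleting and contracting the edge. Let $K$ be the motive of the resulting scheme over the space $V^2$ of positions of the terminals.

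For a triangle, $K\in\K_1(V^2)$. The operation (P) is the tensor product, and (C) is the integral of Proposition \ref{cascade}. The operation (L) preserves every $\K(V^2)$. This is Proposition \ref{leg} for a kept edge and Lemma \ref{marginal} for a deleted one, and it is trivial for a contracted one.

So a grounded network of depth $\le d$ has $K\in\K_{2^d}(V^2)$, over $\Z[\mu_{4^d},1/4^d]$. In an arbitrary network of depth $\le1$, each cascade joins two objects of $\K_1(V^2)$ and gives one of $\K_2(V^2)\subset\K_{\rm oct}(V^2)$. The last category is stable under (P), (L) and (R), so it contains $K$.

By Lemma \ref{marginal} and Proposition \ref{tetra}, $Z_G$ is Tate over the stated ring for every $G$ in $\GG_d$, $\NN$ or $\TT$. These classes are closed under connected minors, so Propositions \ref{ZY} and \ref{YM} prove Theorem \ref{T1}.

The first part of Theorem \ref{T2} follows from Lemma \ref{graphs}(3). A primitive divergent graph in $\phi^4$ with $h\geq2$ loops is simple, with $2h$ edges and $h+1$ vertices, all of degree $\le4$. Thus $\sum_v(4-\deg v)=4$, and at most four vertices have degree $\le3$. The one-loop graph lies in $\GG_0$. \qed

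\section{Calculation of the periods}

\subsection{Logarithms}
Let $u$ be the unit on $U=U_G$ in \eqref{J}. Let $\LL_k$ be the pull-back by $u$ of the $(k-1)$-st symmetric power of the Kummer motive on $\Gm$. It is an iterated extension of $\Q(0),\dots,\Q(1-k)$, with a nilpotent morphism $\varepsilon:\LL_k\to\LL_k(-1)$. Its de Rham realization is $\mathcal O_U[\varepsilon]/\varepsilon^k$ with connection $d+\varepsilon\,du/u$. We use that the Betti realization commutes with the six operations \cite{Ay}.

\begin{lem}\label{bounded}
Let $j:U\to\overline U$ be the complement of a normal crossing divisor in a smooth complex variety. Suppose that $u$ has non-zero order along each component of the divisor. Then the kernel and cokernel of $H^i(\overline U,j_!\LL_k)\to H^i(U,\LL_k)$ have dimension bounded independently of $k$.
\end{lem}

\begin{proof}
At a point of the divisor, the stalk of $Rj_*\LL_k$ is the cohomology of a group $\Z^r$ acting on $\C[\varepsilon]/\varepsilon^k$. A generator acts by $g=e^{2\pi id\varepsilon}$ with $d\ne0$, and $g-1$ has kernel and cokernel of dimension one. So the cone of $j_!\LL_k\to Rj_*\LL_k$ has stalks of bounded dimension. It is constructible for a fixed stratification, so its cohomology is bounded.
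\end{proof}

\begin{prop}\label{logs}
Under the hypothesis of Proposition \ref{YM}, the logarithmic periods of $G$ are periods of mixed Tate motives over $S$ with weights $\ge0$.
\end{prop}

\begin{proof}
Choose $P$ so that its fan refines the normal fan of the Newton polytope of $\Psi_G$. In each toric chart the hypersurface has an equation with positive coefficients and non-zero constant term. So the closure of $\sigma$ is a compact manifold with corners in $P^\circ(\C)$. It meets each boundary divisor in a Zariski dense facet, and so absolute convergence forces $\omega$ to be regular on $P^\circ$.

Each Taylor coefficient of $J$ is a polynomial in the exponents $n_0,n_e$. By interpolation we may assume that the orders $d_1,d_2,\dots$ of $u$ along the boundary divisors are non-zero.

By Proposition \ref{YM}, $M_k=H^n(P^\circ,j_!\LL_k)$ is mixed Tate over $S$, with weights $\ge0$. Integration against $u^\varepsilon$ over $\sigma$ defines an $\varepsilon$-linear map $\xi\mapsto\langle\xi,\sigma\rangle$ from the complex realization of $M_k$ to $\C[\varepsilon]/\varepsilon^k$. Its top coefficient is a rational Betti functional, and the others are obtained by composing with powers of $\varepsilon$. So if $\xi$ is an algebraic de Rham class, all coefficients of $\langle\xi,\sigma\rangle$ are periods of $M_k$.

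By Lemma \ref{bounded}, there is an $r$ independent of $k$ such that $\varepsilon^r$ kills the cokernel of $M_k\to H^n(U,\LL_k)$. Choose an algebraic de Rham class $\xi$ of $M_k$ which maps to $\varepsilon^r\omega$.

We now apply the usual regularization of twisted cycles \cite[\S3.2]{AK}. In the direction normal to the $i$-th facet, replace the initial segment of $\sigma$ by a small circle around the divisor, divided by $e^{2\pi\sqrt{-1}\,d_i\varepsilon}-1$. Let $b(\varepsilon)$ be the product of these denominators. Multiplying by it gives a compact twisted cycle $c$ in $U(\C)$, homologous to $b(\varepsilon)\sigma$ relative to the boundary. Since $\omega$ is regular, shrinking the circles shows that $\int_cu^\varepsilon\omega=b(\varepsilon)J(\varepsilon)$ for small $\varepsilon$. Hence
\[
b(\varepsilon)\langle\xi,\sigma\rangle\equiv\int_cu^\varepsilon\varepsilon^r\omega= b(\varepsilon)\,\varepsilon^rJ(\varepsilon)\pmod{\varepsilon^k}.
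\]
The series $b$ is non-zero and independent of $k$. So any given coefficient of $J$ is a coefficient of $\langle\xi,\sigma\rangle$ once $k$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Let $N$ be a power of $2$. The effective motivic periods of mixed Tate motives over $\Z[\mu_N,1/N]$ are spanned by motivic iterated integrals on $\Pro^1\setminus(\{0,\infty\}\cup\mu_N)$. This is due to Brown for $N=1$ \cite{Br2}, to Deligne for $N=2,4,8$ \cite{De}, and to Hirose in general \cite{Hi}. It follows that the periods of such a motive with weights $\geq 0$, for de Rham classes defined over $\Q(\mu_N)$, lie in $\MZV_N[2\pi i]$.

We verified the hypothesis of Proposition \ref{logs} in \S4.2, with $N=4^d$ for $\GG_d$ and $N=2$ for $\TT$. If $N\ge4$, then $2\pi i\in\MZV_N$. If $N\le2$, then $\MZV_N$ is real and contains $\pi^2$, and we conclude by taking real parts. \qed

\section{Some critical graphs}

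As in \cite{BB}, we express the point count of a given variety as a linear combination of point counts of graph hypersurfaces. Here we must also keep the tree-width equal to three, and avoid dividing by $q-1$. The second requirement is what allows us to find the variety in $M_G$ itself.

\subsection{Euler characteristics}
Fix an irreducible $\overline\Q_\ell$-representation of $\mathrm{Gal}(\overline\Q/\Q)$. Let $e(\cdot)$ count the composition factors which are Tate twists of it. Extend $e$ additively, with signs, to complexes.

\begin{lem}\label{euler}
We have $e(M_G)\ge|e(H^*(U_G))|$.
\end{lem}

\begin{proof}
Let $\overline U$ be a normal crossing compactification of $U=U_G$. The functions $\alpha_e$ and $\Psi_G$ embed $U$ as a closed subvariety of a torus. So for general exponents, $u$ has non-zero order along every boundary divisor of $\overline U$ and of $P^\circ$.

Since $U$ is smooth and affine, $H^i(U,\LL_k)=0$ for $i>n$ and $H^i_c(U,\LL_k)=0$ for $i<n$. By Lemma \ref{bounded} for $\overline U$, the dimension of $H^i(U,\LL_k)$ is bounded for $i\ne n$. Using the filtration of $\LL_k$, and the same lemma for $P^\circ$, we obtain
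\begin{align*}
k\,|e(H^*(U))|&=e(H^n(U,\LL_k))+O(1)\\
&=e(H^n(P^\circ,j_!\LL_k))+O(1)\ \le\ k\,e(M_G)+O(1).
\end{align*}
Let $k$ tend to infinity.
\end{proof}

\subsection{Counting points}
Let $q$ be odd and put $Q=q^m$. Let $X$ be a spanning subgraph of a network, with $i$ unlabelled vertices. Define $f_X(x,y)$ to be $Q^{-i}$ times the number of $\Fq$-points of $Z_X$ with terminals at $0,x,y$. Then (P) corresponds to the product of functions, and (C) to
\[
(f\circ g)(x,v)=Q^{-1}\sum_yf(x,y)g(y,v).
\]
Call a function $f$, defined for all odd $q$ and all $m\ge3$, \emph{admissible} if
\begin{equation}\label{adm}
r(q,Q)\,f=\sum_ir_i(q,Q)\,f_{X_i}
\end{equation}
for polynomials $r,r_i$ over $\Q$ with $r(1,0)\ne0$. Admissible functions are stable under sums, products, the operation $\circ$ and relabelling.

We say that $f$ has \emph{leading term} $f_0(\varphi)$ if, for each $q$, its value on independent pairs is a polynomial in $Q$ which depends only on $\varphi$ and has constant term $f_0(\varphi)$.

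\begin{lem}\label{detect}
Let $f$ satisfy \eqref{adm}, have leading term $f_0$, and be supported on the pairs for which $\varphi$ has distinct rational roots. Suppose that $(q-1)^{-1}\sum_\varphi f_0(\varphi)$ is the point count of a rational linear combination $W$ of varieties with $e(H_c^*(W)^\vee)\neq0$. Then $e(M_G)>0$ for a connected spanning subgraph $G$ of some $X_i$.
\end{lem}

\begin{proof}
Detect each equation of $Z_X$ by an additive character, and use the coordinates of Proposition \ref{ZY}. This gives
\[
Q^{-2}\sum_{x,y}f_X=q^{-|E_X|}\sum_\beta Q^{\dim\ker L(\beta)} .
\]
The constant term in $Q$ is $q^{-|E_X|}\#Y_X=q^{-|E_X|}(q-1)\sum_G\#U_G$, where $G$ runs over the connected spanning subgraphs of $X$. On the other hand, a form with distinct rational roots comes from exactly $Q^2(Q-1)(Q+q)/q^3$ pairs. So $Q^{-2}\sum f$ has constant term $-q^{-2}(q-1)\#W$.

Sum \eqref{adm} over $(x,y)$, compare the constant terms in $Q$ for each $q$, and cancel $q-1$. We find that $r(q,0)\,\#W$ is a combination of the $\#U_G$ with coefficients in $\Q[q^{\pm1}]$. By Chebotarev's theorem the same identity holds for the virtual Galois representations $H_c^*$. Dualize and apply $e$, under which multiplication by $q$ acts trivially. Since $r(1,0)\ne0$, some $e(H^*(U_G))$ is non-zero. Now use Lemma \ref{euler}.
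\end{proof}

Let $x,v$ be independent, and let $\Gamma$ be a ternary form extending their Gram form. The number of $y$ for which $(x,y,v)$ has Gram form $\Gamma$ is
\begin{equation}\label{kappa}
q^{-3}Q^2+q^{-2}Q\,\kappa,\qquad \kappa=\#\{(b_1,b_2)\in\Fq^2:\Gamma(b_1,1,b_2)=0\}-q .
\end{equation}
To see this, detect the three equations by an additive character $\psi$, and use that $\sum_y\psi(cy^2+\langle y,p\rangle)=Q\,\psi(-p^2/c)$ for $c\ne0$. If $\delta\neq0$ in \eqref{delta}, then $\kappa$ is $-1$, $0$ or $1$ according as $\varphi$ has two, one or no rational roots. Suppose that $f$ and $g$ have leading terms, and that on the pairs which contribute they take the same values as on independent pairs with the same forms. Then $f\circ g$ has leading term
\begin{equation}\label{lead}
q^{-2}\sum_{B,C,E}f_0(\varphi_1)\,g_0(\varphi_2)\,\kappa .
\end{equation}

\begin{lem}\label{indicators}
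Let $\Omega=\Fq\setminus\{0,1\}$. The indicator functions of the following conditions on $\varphi\neq 0$ are admissible, using only edges, the three-star and {\rm(P)}:
\begin{center}
\begin{tabular}{llll}
$R$: & two distinct roots in $\Omega$; & $D_1$: & a double root $t\in\Omega$;\\
$L_1$: & roots $1$ and $z\in\Omega$; & $\Pi$: & a double root at $1$.
\end{tabular}
\end{center}
\end{lem}

\begin{proof}
The edges give the indicator functions of $A=0$, $C=0$ and $\varphi(1)=0$. Let $X$ be the three-star, with centre $p$, and suppose that $AC\ne0$. Then $p^2=0$, $\langle p,x\rangle=A$ and $\langle p,y\rangle=C$, so that $\delta=-AC\varphi(1)$.

Let $\varphi(1)\ne0$. By \eqref{kappa}, $q^2f_X=Q/q+\kappa$ on independent pairs, with $\kappa\in\{-1,0,1\}$. On dependent pairs $f_X=0$. At $(q,Q)=(1,0)$, the values therefore reduce to $-1$, $0$ or $1$, according to the number of rational roots.

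Let $\varphi(1)=0$. The conic in \eqref{kappa} is $(b_1+b_2+1)(Ab_1+Cb_2)=0$. If $A\ne C$ we get $q^2f_X=Q/q+q-1$. If $A=C$ we get $Q/q+q$ on independent pairs, and $Q+q$ when $x=y$. These values reduce to $0$ for $A\neq C$ and to $1$ for $A=C$.

In each case there are finitely many values, in the local ring of $\Q[q,Q]$ at $(1,0)$, and the sets to be separated have different residues. By the Chinese remainder theorem, their indicator functions are polynomials in $f_X$ over this ring.
\end{proof}

\subsection{Roots of unity}
We prove Theorem \ref{T4}(1). For $n$ a power of $2$, define
\[
L_{2n}=-q^2L_1\cdot(D_n\circ\Pi),\qquad D_{2n}=q\,D_1\cdot(L_{2n}\circ L_1).
\]
Let $\theta_n(t)$ be the number of $n$-th roots of $t$ in $\Fq$. We claim that $L_n$ and $D_n$ have leading terms $\theta_n(z)L_1$ and $\theta_n(t)D_1$. This is clear for $n=1$.

In $D_n\circ\Pi$ we have $\varphi_1=F(s-t)^2$ and $\varphi_2=F(s-1)^2$. If $\varphi$ has roots $1$ and $z\in\Omega$, then $t^2=z$ and $\delta=-F(H-2Ft)^2\ne0$. So only independent pairs contribute, and $\kappa=-1$. By \eqref{lead}, the leading term of $L_{2n}$ is $\sum_{t^2=z}\theta_n(t)=\theta_{2n}(z)$.

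In $L_{2n}\circ L_1$, the forms $\varphi_i$ have roots $1$ and $z_i$. If $\varphi$ has the double root $t\in\Omega$, then $z_1z_2=t^2$ and $\delta=-F^3(1-t)^2(z_2-t)^2$. So $\kappa=0$ unless $z_1=z_2=t$. In that case the conic is a pair of parallel rational lines, and $\kappa=q$. The leading term of $D_{2n}$ is therefore $\theta_{2n}(t)$, which proves the claim.

For $f=L_n$ we obtain
\[
(q-1)^{-1}\sum_\varphi f_0(\varphi)=\sum_{z\in\Omega}\theta_n(z)=\#(\Gm\setminus\mu_n)(\Fq).
\]
Every non-trivial character modulo $n$ occurs in the cohomology of $\Gm\setminus\mu_n$, and only in degree one. So Lemma \ref{detect} applies. The graphs involved are built from edges and three-stars by (P) and (C). Removing the ground from one of them leaves a subgraph of a series-parallel graph. \qed

\subsection{An elliptic curve}
We prove Theorem \ref{T4}(2). The function $-q^2R\cdot(\Pi\circ\Pi)$ is supported on the forms with distinct roots $z,w\in\Omega$ such that $zw=1$. By the calculation above, its leading term there is $1$. The equation $zw=1$ says that the triangle is isosceles at the ground. Relabelling gives similar functions $g$ and $g'$ for the equations $z+w=1$ and $z+w=zw$. Put
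\[
f=q^2\,g'\cdot(g\circ\Pi).
\]
The three-star is a subgraph of a network of depth $0$, so $f$ involves only subgraphs of networks of depth $2$.

On the support of $g'$ we have $\varphi=F(s^2-cs+c)$, where $c(c-4)$ is a non-zero square. The only possible term in \eqref{lead} has $\varphi_1=F(s^2-s+c)$. It is present exactly when $1-4c$ is a non-zero square. Since $\delta=-F(B-H)^2=-F^3(1-c)^2$, we have $\kappa=-1$ for $c\ne1$. For $c=1$ the conic is a pair of crossing rational lines, and $\kappa=q-1$. Hence
\[
(q-1)^{-1}\sum_\varphi f_0(\varphi)=-\tfrac14\,\#W(\Fq)+\tfrac q2\,\#\{a\in\Fq^\times:a^2=-3\},
\]
where $W$ is the curve
\[
a^2=c(c-4),\qquad b^2=1-4c,\qquad ab\ne0 .
\]
The map $(x,y)=(c,ab)$ makes its smooth projective model an \'etale double cover of the elliptic curve $y^2=x(x-4)(1-4x)$. So the two curves have the same $H^1$. This representation is irreducible and self-dual up to twist, and all other constituents of the right-hand side have even weight. Lemma \ref{detect} completes the proof. In particular $M_G$ has a subquotient of odd weight, and is not mixed Tate over any number field. \qed

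\begin{thebibliography}{99}
\bibitem{AK} K. Aomoto, M. Kita: \emph{Theory of hypergeometric functions}, Springer (2011).
\bibitem{Ay} J. Ayoub: \emph{Note sur les op\'erations de Grothendieck et la r\'ealisation de Betti}, J. Inst. Math. Jussieu 9 (2010).
\bibitem{BB} P. Belkale, P. Brosnan: \emph{Matroids, motives, and a conjecture of Kontsevich}, Duke Math. J. 116 (2003).
\bibitem{BCDY} S. Black, I. Crump, M. DeVos, K. Yeats: \emph{Forbidden minors for graphs with no first obstruction to parametric Feynman integration}, Discrete Math. 338 (2015).
\bibitem{BEK} S. Bloch, H. Esnault, D. Kreimer: \emph{On motives associated to graph polynomials}, Comm. Math. Phys. 267 (2006).
\bibitem{BoS} M. Borinsky, O. Schnetz: \emph{Graphical functions in even dimensions}, Commun. Number Theory Phys. 16 (2022).
\bibitem{Br} F. Brown: \emph{On the periods of some Feynman integrals}, arXiv:0910.0114.
\bibitem{Br2} F. Brown: \emph{Mixed Tate motives over $\Z$}, Ann. of Math. 175 (2012).
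\bibitem{BD} F. Brown, D. Doryn: \emph{Framings for graph hypersurfaces}, arXiv:1301.3056.
\bibitem{BS} F. Brown, O. Schnetz: \emph{A K3 in $\phi^4$}, Duke Math. J. 161 (2012).
\bibitem{CKT} K. Chetyrkin, A. Kataev, F. Tkachov: \emph{New approach to evaluation of multiloop Feynman integrals: the Gegenbauer polynomial $x$-space technique}, Nucl. Phys. B 174 (1980).
\bibitem{CD} D.-C. Cisinski, F. D\'eglise: \emph{Triangulated categories of mixed motives}, Springer (2019).
\bibitem{De} P. Deligne: \emph{Le groupe fondamental unipotent motivique de $\Gm-\mu_N$, pour $N=2,3,4,6$ ou $8$}, Publ. Math. IH\'ES 112 (2010).
\bibitem{DG} P. Deligne, A. Goncharov: \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ec. Norm. Sup. 38 (2005).
\bibitem{Hi} M. Hirose: \emph{Mixed Tate motives and cyclotomic multiple zeta values of level $2^n$ or $3^n$}, arXiv:2408.15975.
\bibitem{Le} M. Levine: \emph{Tate motives and the vanishing conjectures for algebraic $K$-theory}, in Algebraic $K$-theory and algebraic topology, Kluwer (1993).
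\bibitem{Pa} E. Panzer: \emph{Feynman integrals and hyperlogarithms}, thesis, Humboldt-Universit\"at zu Berlin (2015), arXiv:1506.07243.
\bibitem{S1} O. Schnetz: \emph{Quantum field theory over $\Fq$}, Electron. J. Combin. 18 (2011).
\bibitem{S2} O. Schnetz: \emph{Graphical functions and single-valued multiple polylogarithms}, Commun. Number Theory Phys. 8 (2014).
\bibitem{Sc} J. Scholbach: \emph{Mixed Artin--Tate motives over number rings}, J. Pure Appl. Algebra 215 (2011).
\end{thebibliography}
\end{document}
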